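\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dep}{depth}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\I{\mathcal{I}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\hh{\mathsf{h}}
\newcommand\hS{\widehat{\Sigma}}
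\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{Partial Torelli groups and Harer's stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Putman proved homological stability for the subgroup of the mapping class group preserving a map from the first homology of the surface to an abelian group. We prove that these groups are stable in exactly the range known for the mapping class group, with the genus replaced by the number of handles on which the map vanishes. This range does not depend on the abelian group, and its surjectivity bound is optimal in every degree. The proof rests on an acyclicity theorem for the complex of curves whose homology classes lie in a given subgroup.
\end{abstract}

\section{Introduction}

Let $\Sigma_g^1$ be a compact oriented surface of genus $g$ with one boundary component, and let $\Mod(\Sigma_g^1)$ be its mapping class group. By a theorem of Harer \cite{Harer}, the homology of this group stabilizes as $g$ grows. The best known range, which refines those of Boldsen \cite{Boldsen} and Randal-Williams \cite{RW}, is due to Galatius--Kupers--Randal-Williams \cite[Theorem B(i)]{GKRW}:
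\begin{equation}\label{eq:harer}
\HH_k(\Mod(\Sigma_j^1),\Mod(\Sigma_{j-1}^1))=0 \quad\text{for $3k<2j$}.
\end{equation}

\p{Partial Torelli groups}
Let $A$ be a finitely generated abelian group, with minimal number of generators $\rk(A)$. An \emph{$A$-homology marking} is a homomorphism $\mu\colon \HH_1(\Sigma_g^1)\to A$, and its stabilizer in $\Mod(\Sigma_g^1)$ is the \emph{partial Torelli group} $\I(\Sigma_g^1,\mu)$. Extending $\mu$ by zero over a new handle gives its \emph{stabilization} $\mu'$ to $\Sigma_{g+1}^1$, and a map
\begin{equation}\label{eq:stab}
\HH_k(\I(\Sigma_g^1,\mu))\longrightarrow \HH_k(\I(\Sigma_{g+1}^1,\mu')).
\end{equation}
Putman \cite[Theorem A]{Putman} proved that \eqref{eq:stab} is an isomorphism for $g\ge(\rk(A)+2)k+2\rk(A)+2$.

\p{Trivial handles}
Let $n(\mu)$ be the largest genus of a symplectic subspace of $\HH_1(\Sigma_g^1)$ on which $\mu$ vanishes. We think of it as the number of trivial handles. It is at least $g-\rk(A)$; see \cite[\S 3.2]{Putman}.

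\begin{example}
Let $\mu$ be the orthogonal projection onto a symplectic subspace of genus $h$. The partial Torelli group is then the group $\I(\Sigma_g^1,h)$ of Bestvina--Bux--Margalit \cite{BBM} fixing that subspace pointwise. Here $\rk(A)=2h$ and $n(\mu)=g-h$.
\end{example}

\p{Stability}
Our main theorem says that the range depends only on $n(\mu)$.

\begin{maintheorem}\label{thm:stable}
For every homology marking $\mu$ on $\Sigma_g^1$, the map \eqref{eq:stab} is an isomorphism if $n(\mu)\ge(3k+2)/2$ and a surjection if $n(\mu)\ge(3k-1)/2$.
\end{maintheorem}

In particular, \eqref{eq:stab} is an isomorphism for $g\ge \rk(A)+\frac32k+1$. The case $A=0$ is \eqref{eq:harer}. For $\I(\Sigma_g^1,h)$, the bound $g\ge(2h+2)k+4h+2$ of \cite{Putman} becomes $g-h\ge\frac32k+1$. Thus $\HH_k$ is stable as soon as about $3k/2$ handles are released from the Torelli condition, however large $h$ is. We obtain the same range for surfaces with several boundary components in Corollary \ref{cor:boundary}.

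\p{Sharpness}
The surjectivity bound cannot be improved for any $k$.

\begin{maintheorem}\label{thm:sharp}
If $0\le n<(3k-1)/2$ and $h\ge 6k$, then the map
\[\HH_k(\I(\Sigma_{h+n}^1,h);\Q)\longrightarrow\HH_k(\I(\Sigma_{h+n+1}^1,h);\Q)\]
is not surjective.
\end{maintheorem}

\begin{remark}
Theorems \ref{thm:stable} and \ref{thm:sharp} determine exactly the pairs $(k,n)$ for which the relative homology of the stabilization map vanishes for all markings with $n(\mu)=n$, namely those with $3k\le 2n+1$. For each $k$ there remain one or two values of $n$ for which we prove that \eqref{eq:stab} is surjective but do not decide whether it is injective. The same values are left undecided by \eqref{eq:harer} when $A=0$. We do not treat the nonabelian markings of \cite{Putman}.
\end{remark}

\p{Related work}
Cohen--Madsen \cite{CM} proved stability for surfaces mapping to a simply connected space, whereas our groups correspond to maps to $K(A,1)$. Miller--Patzt--Petersen--Randal-Williams \cite{MPPRW} found stable ranges that are uniform in a different parameter, an irreducible algebraic coefficient system. Gaifullin \cite{GaiFinite} recently proved finite generation and representation stability for the homology of the Torelli group itself, starting from the same theorem on homologous curves that we use.

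\p{Proof techniques}
Let $\Sigma$ be a surface with boundary and let $\hS$ be obtained by capping its boundary with discs. For a subgroup $K\subset\HH_1(\Sigma)$, let $\cC(\Sigma,K)$ be the complex whose simplices are the systems of disjoint curves with connected complement whose homology classes lie in $K$. Let $r(K)$ be the largest rank of a direct summand of $\HH_1(\hS)$ contained in the image of $K$. Most of our work goes into the following.

\begin{maintheorem}\label{thm:curves}
We have $\widetilde{\HH}_{d-1}(\cC(\Sigma,K))=0$ for $3d<r(K)$.
\end{maintheorem}

Neither the genus nor the corank of $K$ appears here. To run the induction we must allow the intersection form on $K$ to be arbitrary, although we only apply the theorem when it is unimodular. The essential outside input is the high acyclicity of the complex of homologous curves (Theorem \ref{thm:minahan}). From Theorem \ref{thm:curves} we deduce an acyclicity theorem for the poset of subsurfaces on which $\mu$ vanishes. Filtering this poset then reduces Theorem \ref{thm:stable} to \eqref{eq:harer}. This last step is an elementary form of the cell decompositions of modules in \cite{GKRW}.

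\p{Outline}
Preliminaries are in \S\ref{sec:prelim}, and Theorem \ref{thm:curves} is proved in \S\ref{sec:curves}. We treat vanishing subsurfaces in \S\ref{sec:vanish}. Theorems \ref{thm:stable} and \ref{thm:sharp} are proved in \S\ref{sec:stable} and \S\ref{sec:sharp}.

\p{Conventions}
Surfaces are compact, connected and oriented, and have nonempty boundary unless we say otherwise. Curves are simple and closed. Curves and arcs are taken up to isotopy. We write $\Sigma\setminus Z$ for the result of cutting out a regular neighborhood of $Z$, and $x\cdot y$ for algebraic intersection number. A vector is \emph{primitive modulo} a summand if its image in the quotient is primitive.

\section{Splitting curves and homologous curves}\label{sec:prelim}

This section has four parts. We fix a language for filtration arguments in \S\ref{sec:depth} and describe a sliding move in \S\ref{sec:slide}. We then study two complexes that do not involve a marking in \S\ref{sec:split} and \S\ref{sec:homologous}.

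\subsection{Depth and cells}\label{sec:depth}

For a simplicial complex $X$, let $C(X)$ be its augmented chain complex, graded so that a simplex with $d$ vertices has degree $d$. Its homology is $\hh_d(X)=\widetilde{\HH}_{d-1}(X)$, and $\hh_d(X,X')$ is graded in the same way. The \emph{depth} of a complex, pair or chain complex is the least degree in which its homology is nonzero. Thus the empty complex has depth $0$, and an $m$-connected complex has depth at least $m+2$. We denote joins of complexes and of chains by $*$.

We will estimate depth using filtrations whose layers are direct sums of \emph{cells}. A cell is a chain complex $\sigma*C(X_1)*\cdots*C(X_s)$, where $\sigma$ is a simplex whose faces have been factored out. If $\sigma$ has $p$ vertices, the cell has depth at least $p+\sum\dep(X_i)$. If all cells have depth at least $D$, then so does the filtered complex. In that case every degree $D$ class of a layer lifts to the filtered complex, and any set of lifts of generators generates its homology in degree $D$.

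The basic example is a full subcomplex $X'\subset X$. Filtering $(X,X')$ by the number of vertices outside $X'$ gives one cell $\sigma*C(\operatorname{Link}(\sigma)\cap X')$ for each nonempty simplex $\sigma$ disjoint from $X'$. We call this the \emph{link filtration}. It is the homological form of the link arguments of \cite{HV}.

\subsection{Sliding}\label{sec:slide}

We use two standard facts. The first follows by pushing boundary components around loops, and the second from Poincar\'e duality.
\begin{itemize}
\item[(F1)] A class in $\HH_1(\Sigma)$ with primitive image in $\HH_1(\hS)$ is represented by a curve. If $\partial\ne\partial'$ are boundary components, then the class in $\HH_1(\Sigma,\partial\cup\partial')$ of any path from $\partial$ to $\partial'$ is represented by an embedded arc.
\item[(F2)] Let $Z$ be a subsurface of the interior of $\Sigma$ with connected complement, and let $V$ be the image of $\HH_1(Z)$ in $\HH_1(\hS)$. A class in $\HH_1(\Sigma)$ comes from $\Sigma\setminus Z$ if and only if it is perpendicular to $V$. The first homology of the capped surface $\widehat{\Sigma\setminus Z}$ is $V^\perp/(V\cap V^\perp)$.
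\end{itemize}

The following move comes from Hatcher's flow \cite{Hatcher}, and a version of it appears in \cite[\S 6]{Putman}. Let $\tau$ be an arc from a boundary component $\partial$ to a different one. Let $z$ be a cycle in a complex of curves, or of arcs with fixed endpoints away from $\partial\cup\tau$. Choose representatives for the vertices of $z$ such that adjacent ones are disjoint and all meet $\tau$ transversely in distinct points. We allow isotopic vertices to have separate representatives.

Let $\eta$ be the vertex meeting $\tau$ nearest to $\partial$, and write $z=\eta*u+z_0$, where $u$ is a cycle and $z_0$ does not involve $\eta$. \emph{Slide} $\eta$ along $\tau$ and across $\partial$ to obtain $\eta'$. The region between $\eta$ and $\eta'$ misses all vertices of $u$, and $\eta'*u+z_0$ meets $\tau$ fewer times than $z$. So $z$ is homologous to a cycle disjoint from $\tau$, provided that at each step $(\eta-\eta')*u$ is a boundary. If $\eta*\eta'*u$ is a chain in the complex this is automatic, which proves the following.

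\begin{lemma}\label{lem:flow}
Suppose that the vertex set of the complex is closed under sliding across $\partial$, and that any set of disjoint vertices is a simplex. Then every cycle is homologous to one disjoint from $\tau$.
\end{lemma}

\subsection{Splitting complexes}\label{sec:split}

Let $W$ be a surface of genus $j$. Write $\partial W=\partial_-\cup\partial_+$, where $\partial_-$ and $\partial_+$ are nonempty $1$-manifolds that are either disjoint or meet in exactly two points $b_0,b_1$. The vertices of $\cS(W)$ are the curves (in the second case, the arcs from $b_0$ to $b_1$) that separate $\partial_-$ from $\partial_+$ and are parallel to neither. Its simplices are the sets of disjoint vertices. Set $\epsilon_\pm=1$ if $\partial_\pm$ is disconnected and $\epsilon_\pm=0$ otherwise. The following is a variant of results of \cite{GKRW,Looijenga,Minahan}.

\begin{lemma}\label{lem:split}
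The complex $\cS(W)$ has depth at least $D=j-1+\epsilon_-+\epsilon_+$.
\end{lemma}

\begin{proof}
We use induction on $-\chi(W)$. Choose two points in the interior of $\partial_-$, on different components if possible. Let $\cB(W)$ be the complex of systems of disjoint arcs joining these points with connected complement. By a theorem of Harer \cite{Harer} (see \cite[Theorem 4.8]{Wahl}), it has depth at least $2j+\epsilon_-$. Let $Y$ be the complex of all $\xi\sqcup\sigma$, where $\xi\in\cS(W)$ and $\sigma\in\cB(W)$ are possibly empty and $\sigma$ lies on the $\partial_-$ side of every vertex of $\xi$.

Filter $Y$ by the genus $i$ cut off by the vertex $c$ of $\xi$ closest to $\partial_-$. One cell is $C(\cB(W))$. The others are $c*C(\cB(W_-))*C(\cS(W_+))$, where $W_\pm$ are the two sides of $c$. They have depth at least $1+(2i+\epsilon_-)+(j-i-1+\epsilon_+)$. Hence $\dep(Y)\ge D$.

It remains to see that the cells of the link filtration of $(Y,\cS(W))$ have depth at least $D+1$. Let $\sigma$ have $p\ge1$ arcs. Set $W'=W\setminus\sigma$, and let $\partial_-'$ be the part of $\partial W'$ complementary to $\partial_+$. If $\partial_-'$ is disconnected, then the link is $\cS(W')$. Since $W'$ has genus at least $j-p+\epsilon_-$, the cell has depth at least $p+(j-p+\epsilon_-)+\epsilon_+=D+1$. If $\partial_-'$ is connected, then the vertex parallel to it is a cone point of the link, unless it is also parallel to $\partial_+$. In that case $\epsilon_+=0$, and counting Euler characteristics gives $p\ge 2j+\epsilon_-\ge D+1$.
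\end{proof}

\subsection{Homologous curves}\label{sec:homologous}

Let $x\in\HH_1(\Sigma)$ have primitive image in $\HH_1(\hS)$. Let $\cC_x(\Sigma)$ be the complex of systems of disjoint curves, each of class $x$.

\begin{theorem}[{Minahan \cite{Minahan}, Gaifullin \cite{GaiMinahan}}]\label{thm:minahan}
If $\Sigma$ is a closed surface of genus $g\geq 2$, then $\cC_x(\Sigma)$ is $(g-3)$-acyclic, that is, has depth at least $g-1$.
\end{theorem}

The original argument of \cite{Minahan} has a gap, as explained in \cite{PutmanSC}. We rely on the proof in the preprint \cite{GaiMinahan}, which shows that the complex is even $(g-3)$-connected.

Now let $\Sigma$ have boundary. A nonempty simplex $\xi$ of $\cC_x(\Sigma)$ cuts $\Sigma$ into a cyclic chain of pieces, one of which contains all of $\partial\Sigma$. Let $P_\xi$ be the complement of this piece. It is an annulus if $\xi$ is a vertex. Otherwise it has positive genus and is bounded by two curves $\delta,\delta'\in\xi$. If we filter by the genus of $P_\xi$, then the simplices with $P_\xi=P$ contribute a factor
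\begin{equation}\label{eq:hull}
\delta \quad\text{or}\quad \delta*\delta'*C(\cS(P)),\qquad\text{of depth at least $\operatorname{genus}(P)+1$}.
\end{equation}

\begin{lemma}\label{lem:homologous}
Let $\Sigma$ have genus $g$. Then $\cC_x(\Sigma)$ has depth at least $g-1$. If $\tau$ is an arc joining distinct boundary components with $x\cdot\tau=0$, then $\cC_x(\Sigma\setminus\tau)\to\cC_x(\Sigma)$ is an isomorphism on $\hh_d$ for $d\le g-1$.
\end{lemma}

\begin{proof}
We begin with the second assertion, using a height function as in \cite{BB}. Let $\tau$ start on $\partial$. Let $X$ be the complex of systems of disjoint curves with classes $x+m[\partial]$, and call $m\in\Z$ the \emph{level} of the curve. Capping $\partial$ retracts $X$ onto $\cC_x(\Sigma\setminus\tau)$. By Lemma \ref{lem:flow}, the inclusion of this subcomplex in $X$ is therefore a homology isomorphism. The level $0$ subcomplex is $\cC_x(\Sigma)$, so it is enough to show that $(X,\cC_x(\Sigma))$ has depth at least $g+1$.

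Add the levels in order of absolute value. Adjacent vertices have levels differing by at most $1$. Let $\xi$ be a simplex at level $m\ne0$, with $P_\xi$ of genus $j$. Its link in the earlier levels consists of the curves in $\Sigma\setminus P_\xi$ that separate $\partial$ and one specified side of $P_\xi$ from the remaining boundary components. This is a splitting complex of genus $g-1-j$ with $\epsilon_-=\epsilon_+=1$. By \eqref{eq:hull} and Lemma \ref{lem:split}, all cells have depth at least $(j+1)+(g-j)=g+1$.

For the first assertion we may assume $g\ge2$. By (F1) and the second assertion, we may also assume that $\partial\Sigma$ is connected. Then $\cC_x(\Sigma)$ is the full preimage of $\cC_x(\hS)$ under the capping map of curve complexes. The fibers of this simplicial map over interior points of simplices are trees \cite[Theorem 7.1]{KLS}. Thus $\cC_x(\Sigma)\simeq\cC_x(\hS)$, and Theorem \ref{thm:minahan} applies.
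\end{proof}

\section{Curves in a subgroup of homology}\label{sec:curves}

We prove Theorem \ref{thm:curves} by induction on the genus. \emph{Throughout this section we assume it for all surfaces of genus smaller than that of $\Sigma$.} In \S\ref{sec:sections}--\S\ref{sec:arcs} we show that cycles in the first degree not covered by the theorem can be moved off various curves and arcs. The inductive step is in \S\ref{sec:step}.

\subsection{Sections}\label{sec:sections}

A \emph{section} is a subgroup of $\HH_1(\Sigma)$ that maps isomorphically onto a summand of $\HH_1(\hS)$. Thus $r(K)$ is the largest rank of a section in $K$. By the Smith normal form, it is also the minimum over primes $\ell$ of the dimension of the image of $K$ in $\HH_1(\hS;\mathbb{F}_\ell)$.

For a subsurface $\Sigma'\subset\Sigma$, we define $\cC(\Sigma',K)$ and $r(\Sigma',K)$ using the preimage of $K$ in $\HH_1(\Sigma')$. When classes come from $\Sigma'$, we lift them to $\HH_1(\Sigma')$ without comment. A cycle \emph{avoids} $Z$ if it lies in $\cC(\Sigma\setminus Z,K)$.

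\begin{lemma}\label{lem:mono}
\textup{(a)} If $\sigma$ is a system of $p$ disjoint curves with connected complement, then $r(\Sigma\setminus\sigma,K)\ge r(K)-2p$.

\textup{(b)} If $L\subset K$ and $3d\le r(L)$, then $\hh_d(\cC(\Sigma,L))\to\hh_d(\cC(\Sigma,K))$ is surjective.
\end{lemma}

\begin{proof}
The part of a section perpendicular to $\sigma$ is a summand of corank at most $p$. Modulo each prime, dividing by the classes of $\sigma$ loses at most $p$ further dimensions. This proves (a). The cells of the link filtration in (b) then have depth at least $p+(3d-2p)/3>d$.
\end{proof}

\subsection{Avoiding a curve}

\begin{lemma}\label{lem:move}
Let $\Sigma$ have genus $g$, and let $L\oplus\langle x\rangle$ be a section with $x\perp L$.
\begin{itemize}
\item[\textup{(a)}] If $\rk L=3d$ and $L\subset K$, then $\hh_d(\cC(\Sigma,K))$ is generated by cycles that each avoid some curve of class $x$.
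\item[\textup{(b)}] Suppose that $\rk L=3d-1$ and $g\ge3$. Then the image of $\hh_d(\cC(\Sigma,L))$ in $\hh_d(\cC(\Sigma,L\oplus\langle x\rangle))$ lies in the span of the classes $(\delta-\delta')*z$. Here $\delta$ and $\delta'$ are curves of class $x$ bounding a genus $1$ subsurface $P$, and $z\in\hh_{d-1}(\cC(\Sigma\setminus P,L))$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we may assume that $K=L$ by Lemma \ref{lem:mono}, and that $d\ge1$ by (F1). Since $\rk L\le 2g-2$, we then have $d\le g-2$ in both parts. Let $Y\supset\cC(\Sigma,L)$ be the complex obtained by adding all $\xi\sqcup\sigma$ with $\xi\in\cC_x(\Sigma)$ and $\sigma\in\cC(\Sigma\setminus P_\xi,L)$.

We claim that $\hh_d(\cC(\Sigma,L))\to\hh_d(Y)$ is zero. For each vertex $\eta$ of $\cC(\Sigma,L)$, choose a lift of $x$ to $\HH_1(\Sigma\setminus\eta)$. For a simplex $\sigma$ with $p$ vertices, the kernel of $\HH_1(\Sigma\setminus\sigma)\to\HH_1(\Sigma)$ is free with one generator for each vertex. So there is a unique lift $x_\sigma\in\HH_1(\Sigma\setminus\sigma)$ compatible with our choices. It is primitive in the capped surface because $L\oplus\langle x\rangle$ is a section. The simplices $\xi\sqcup\sigma$ with $\xi\in\cC_{x_\sigma}(\Sigma\setminus\sigma)$ form a subcomplex of $Y$ containing $\cC(\Sigma,L)$. Filter it by $p$. By Lemma \ref{lem:homologous}, its cells have depth at least $p+(g-p-1)>d$. This proves the claim.

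Let $J\subset Y$ consist of the simplices in which $\xi$ has at most one vertex. By the claim, the image of $\hh_d(\cC(\Sigma,L))$ in $\hh_d(J)$ consists of boundaries of elements of $\hh_{d+1}(Y,J)$. Filter $(Y,J)$ by the genus $j\ge1$ of $P=P_\xi$. Since $L\perp x$, fact (F2) gives $r(\Sigma\setminus P,L)\ge\rk L-2j$. By \eqref{eq:hull}, the cell of $P$ has depth at least
\[j+1+(\rk L-2j)/3.\]
In (a) this exceeds $d+1$. So $\hh_d(\cC(\Sigma,L))$ dies in $J$, and hence is generated by the groups $\hh_d(\cC(\Sigma\setminus\delta,L))$ with $[\delta]=x$. In (b) it equals $d+1+(j-1)/3$. So $\hh_{d+1}(Y,J)$ is generated by the chains $\delta*\delta'*z$ with $j=1$. Since $J\subset\cC(\Sigma,L\oplus\langle x\rangle)$, part (b) follows by taking boundaries.
\end{proof}

\subsection{Avoiding an arc}\label{sec:arcs}

\begin{lemma}\label{lem:birman}
Let $\partial$ be a boundary component with $[\partial]\in K$, and let $\tau$ be an arc from $\partial$ to another boundary component. If $3d\le r(K)$, then $\hh_d(\cC(\Sigma,K))$ is generated by cycles avoiding $\tau$.
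\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:slide}. The class of $\eta'$ lies in $K$. The curves $\eta,\eta',\partial$ bound a pair of pants $R$, and $u$ is a cycle of degree $d-1$ in $\cC(\Sigma\setminus R,K)$. The surface $\Sigma\setminus R$ is obtained from $\Sigma\setminus\eta$ by cutting along an arc starting on $\partial$. Any class can be made perpendicular to this arc by adding a multiple of $[\partial]$. Hence $r(\Sigma\setminus R,K)\ge3d-2$, so $u$ bounds a chain $c$ there. Then $(\eta-\eta')*u$ is, up to sign, the boundary of $(\eta-\eta')*c$.
\end{proof}

If neither boundary class lies in $K$, we can no longer prescribe the arc, and we need more room.

\begin{lemma}\label{lem:somearc}
Let $\Sigma$ have genus $g\ge3d+1$ and at least three boundary components. Let $\partial_1,\partial_2$ be two of them with $[\partial_1]+[\partial_2]\in K$. If $3d\le r(K)$, then $\hh_d(\cC(\Sigma,K))$ is generated by cycles that each avoid some arc from $\partial_1$ to $\partial_2$.
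\end{lemma}

\begin{proof}
We may assume $d\ge1$. Fix a section $L\subset K$ of rank $3d$, and define $\cS(\Sigma)$ using $\partial_-=\partial_1\cup\partial_2$. For a nonempty simplex $\xi\in\cS(\Sigma)$, let $S_\xi\supset\partial_-$ be the subsurface cut off by its outermost curve. Let $Y\supset\cC(\Sigma,K)$ be obtained by adding all $\xi\sqcup\sigma$ with $\sigma\in\cC(\Sigma\setminus S_\xi,K)$. Filtering by the number $p$ of vertices of $\sigma$, Lemma \ref{lem:split} gives $\dep(Y)\ge g>d$.

For an arc $\tau$ from $\partial_1$ to $\partial_2$, let $q_\tau\in\cS(\Sigma)$ be the curve enclosing $\partial_-\cup\tau$. Let $J\subset Y$ consist of the simplices for which $\xi$ is empty or is a single such curve. As before, it is enough to show that the boundaries of elements of $\hh_{d+1}(Y,J)$ vanish in $\hh_d(J)$.

If $S=S_\xi$ has genus $j\geq 1$, then $r(\Sigma\setminus S,L)\ge3d-2j-1$. The cell of $S$ thus has depth at least $1+j+(3d-2j-1)/3=d+1+(j-1)/3$. So the boundaries in question are spanned by the classes
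\[(q_{\tau_0}-q_{\tau_1})*y,\qquad y\in\hh_{d-1}(\cC(\Sigma\setminus S,K)),\]
where $S$ has genus $1$ and $\tau_0,\tau_1\subset S$. The arc complex $\cB(S)$ from the proof of Lemma \ref{lem:split} is connected. We may therefore assume that $\tau_0$ and $\tau_1$ are disjoint and do not together separate $S$. Let $\lambda\in\HH_1(\hS)$ be the class of the loop they form.

Let $M$ be the smallest summand of $\HH_1(\hS)$ containing $\lambda$ and the image of $L$, so $\rk M\le3d+1$. Choose a section $L'\subset L$ of rank $3d-3$ on $\Sigma\setminus S$. The classes perpendicular to $L'$ in $\HH_1(\widehat{\Sigma\setminus S})$ form a summand of rank $2g-2-(3d-3)>\rk M$. Its image modulo $M$ is therefore nonzero modulo every prime, so it contains a class $x$ that is primitive modulo $M$. By Lemma \ref{lem:move}(a), we may assume that $y$ avoids a curve $\theta$ representing $x$. The outer boundary of $S$ has class in $K$. By Lemma \ref{lem:birman}, we may assume that $y$ also avoids an arc from this boundary to $\theta$.

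Extend that arc to $\tau_0$ without crossing $\tau_1$, and use it to band $\tau_0$ to $\theta$. The result is an arc $\tau_2$ such that for $i=0,1$ the cycle $y$ avoids $\tau_i\cup\tau_2$. The loops formed by these two pairs of arcs have classes $\pm x$ and $\pm x\pm\lambda$, both primitive modulo $L$. Hence the part of $L$ perpendicular to $\tau_i$ and $\tau_2$ is still a section on $\Sigma\setminus(\tau_i\cup\tau_2)$. Its rank is at least $3d-2$, so $y$ bounds there. It follows that $(q_{\tau_i}-q_{\tau_2})*y$ bounds in $J$ for $i=0,1$, and we are done.
\end{proof}

\subsection{The inductive step}\label{sec:step}

We need two more lemmas. The first removes a vector from the radical of a section.

\begin{lemma}\label{lem:euclid}
Let $M=M_1\oplus\langle v\rangle$ be a section of rank $3d$ with $v\perp M$. Then $\hh_d(\cC(\Sigma,M_1))\to\hh_d(\cC(\Sigma,M))$ is surjective.
\end{lemma}

\begin{proof}
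The cells of the link filtration have depth at least $p+(3d-1-2p)/3=d+(p-1)/3$. So the relative group $\hh_d$ is generated by chains $\eta*y$ with $y\in\hh_{d-1}(\cC(\Sigma\setminus\eta,M_1))$. We show that these vanish.

Choose a primitive $u\in M_1$ such that $[\eta]$ lies in the isotropic plane $\Pi=\langle u,v\rangle$. Choose $L$ of rank $3d-3$ such that $L\oplus\langle u\rangle$ is a summand of $M_1\cap u^\perp$. Then $L\perp\Pi$ and $L\oplus\Pi$ is a section. The Euclidean algorithm gives a sequence $[\eta]=e_0,e_1,\dots,e_s=u$ in which consecutive terms form bases of $\Pi$.

Apply Lemma \ref{lem:move}(a) on $\Sigma\setminus\eta$ with $x=e_1$. We may then assume that $y$ avoids a curve $\eta_1\subset\Sigma\setminus\eta$ of class $e_1$. The chain $\eta*\eta_1*y$ shows that $\eta*y$ is homologous to $\eta_1*y$. Repeating this on $\Sigma\setminus\eta_1$ and so on, we reach chains $\eta_s*y'$ with $[\eta_s]=u$. These lie in $\cC(\Sigma,M_1)$.
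\end{proof}

The second lemma puts the intersection form into a convenient shape.

\begin{lemma}\label{lem:algebra}
Let $K$ be a summand of rank $3d+1\ge4$ in a symplectic lattice $H$ of genus $g$. There is an orthogonal decomposition $K=\langle v,w\rangle\oplus K_1$ and a vector $v^*\in H$ with $v\cdot v^*=1$ and $v^*\perp\langle w\rangle\oplus K_1$, such that one of the following holds. Here $m=v\cdot w$, $K_0=K_1\oplus\langle v\rangle$ and $x=w-mv^*$.
\begin{itemize}
\item[\textup{(i)}] $m=1$ and $v^*=w$, so $x=0$.
\item[\textup{(ii)}] $g\ge3d+1$, and $x$ is primitive modulo $K_0$.
\end{itemize}
In both cases $x$ is perpendicular to $K_0$ and to $v^*$.
\end{lemma}

\begin{proof}
The normal form for alternating forms gives a decomposition in which $m\ge0$ divides all values of the form on $K$. If $m=1$, take $v^*=w$. Otherwise $K$ is isotropic modulo some prime, so $g\ge3d+1$. Since $K$ is a summand, there is a $v^*$ with the required intersection numbers, and we may change it by any element of $K^\perp$. The last sentence of the lemma is immediate, as is (ii) if $m=0$.

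Suppose that $m\ge2$. We need a primitive vector in the coset $x+N$ of $F=H/K_0$, where $N$ is the image of $mK^\perp$. The summand $K^\perp$ has rank at least $3d+1$ and meets $K_0$ inside $K_1$, so $\rk N\ge2$. For a prime $\ell\mid m$, we have $x\equiv w\not\equiv0$ in $F/\ell F$. For a prime $\ell\nmid m$, we have $N\not\subset\ell F$ because $\rk K^\perp>\rk K_0$.

Choose a basis $f_i$ of $F$ such that $N$ is spanned by the $d_if_i$, with $d_1\mid d_2\mid\cdots$. Let $x_i$ be the coordinates of $x$. Adding a multiple of $d_2f_2$, we may assume that $c=\gcd(x_2,x_3,\dots)$ is nonzero. The previous paragraph shows that $\gcd(x_1,d_1,c)=1$. So $x_1+td_1$ is prime to $c$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $\Sigma$ have genus $g$, and let $3d<r(K)$. The case $d=0$ is (F1), so assume $d\ge1$. By Lemma \ref{lem:mono}(b), we may assume that $K$ is a section of rank $3d+1$. Apply Lemma \ref{lem:algebra} to its image in $\HH_1(\hS)$. Lift $v^*$ to $\HH_1(\Sigma)$, taking $v^*=w$ in case (i), and set $x=w-mv^*$. Note that $g\geq 2$. Until Step 3, assume that $g\ge3$.

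\p{Step 1: generators}
By Lemma \ref{lem:mono}(b), the group $\hh_d(\cC(\Sigma,K))$ is generated by classes from $\cC(\Sigma,K_0)$. In case (i), set $\Sigma_1=\Sigma$. In case (ii), Lemma \ref{lem:move}(a) lets us consider only cycles that avoid a curve $\gamma$ of class $x$, and we set $\Sigma_1=\Sigma\setminus\gamma$. In both cases $\Sigma_1$ has genus at least $3$, and $K_0$ lifts to a section on it.

Apply Lemmas \ref{lem:mono}(b), \ref{lem:euclid} and \ref{lem:move}(b) to this section. We find that $\hh_d(\cC(\Sigma,K))$ is generated by classes
\begin{equation}\label{eq:generator}
(\delta-\delta')*z,\qquad z\in\hh_{d-1}(\cC(\Sigma_1\setminus P,K)),
\end{equation}
where $\delta,\delta'$ are curves of class $v$ bounding a genus $1$ subsurface $P\subset\Sigma_1$.

\p{Step 2: the classes \eqref{eq:generator} vanish}
By (F1), there is a curve $\nu\subset\Sigma_1$ of class $v^*$ crossing each of $\delta$ and $\delta'$ once. Indeed, we can realize the class of $v^*$ by arcs in $P$ and in $\Sigma_1\setminus P$, and then correct by twisting about $\delta$.

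The summand $L=K_1\cap\HH_1(P)^\perp$ has rank at least $3d-3$. It is perpendicular to $v$, $v^*$ and $x$, and $L\oplus\langle v,x\rangle$ is a section. By (F2), we therefore have $r\ge3(d-1)$ on each subsurface to which we now apply Lemma \ref{lem:birman} or \ref{lem:somearc}.

Since $[\delta]\in K$, Lemma \ref{lem:birman} lets us assume that $z$ avoids $\nu$. In case (i), let $N$ be an annulus around $\nu$. It contains the curve $\omega=\nu$ of class $w$.

In case (ii), choose an arc $\beta$ from $\nu$ to $\gamma$ that misses $P$ and whose interior misses $\nu\cup\gamma$. A neighborhood of $P\cup\nu$ has one boundary component, which is null-homologous. So by Lemma \ref{lem:birman} we may assume that $z$ avoids $\beta$. Now $z$ lies on a surface of genus $g-3\ge3(d-1)+1$ with two new boundary components, whose classes sum to zero in $\HH_1(\Sigma)$. By Lemma \ref{lem:somearc}, we may assume that $z$ avoids a curve $\gamma^*$ that crosses $\gamma$ once and misses $P\cup\nu\cup\beta$. Let $N$ be a neighborhood of $\nu\cup\beta\cup\gamma\cup\gamma^*$. It has genus $1$, and $\nu$ is parallel to one of its boundary components. By (F1), it contains a curve $\omega$ of class $[\gamma]+m[\nu]=w$.

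In both cases, a neighborhood $N_\delta$ of $N\cup\delta$ has one boundary component and is avoided by $z$. Its homology is spanned by $v$ and $v^*$, together with $x$ and $[\gamma^*]$ in case (ii). All of these except possibly $[\gamma^*]$ are perpendicular to $K_1$, so $r(\Sigma\setminus N_\delta,K)\ge3d-2$. Hence $z$ bounds in $\cC(\Sigma\setminus N_\delta,K)$. Since $\delta$ and $\omega$ both lie in $N_\delta$, the cycle $(\delta-\omega)*z$ bounds in $\cC(\Sigma,K)$. The same argument applies to $(\delta'-\omega)*z$. Thus \eqref{eq:generator} vanishes.

\p{Step 3: genus two}
Here $d=1$ and $K$ maps onto $\HH_1(\hS)$, so we are in case (i). We must show that $\cC(\Sigma,K)$ is connected. By Lemmas \ref{lem:mono}(b) and \ref{lem:euclid}, each component contains a curve with class in $K_1$. By (F1), that curve is adjacent to a curve of class $v$.

Using (F1), cut $\Sigma$ along arcs perpendicular to $K$ to obtain $\Sigma_0\cong\Sigma_2^1$ with $\HH_1(\Sigma_0)=K$. By Lemma \ref{lem:homologous}, each curve of class $v$ is joined in $\cC_v(\Sigma)$ to a curve in $\Sigma_0$. By Step 2 with $z$ the empty simplex, the ends of an edge of $\cC_v(\Sigma)$ lie in one component of $\cC(\Sigma,K)$. Finally, $\cC(\Sigma_0,K)$ is the complex of all nonseparating curve systems on $\Sigma_2^1$, which is connected \cite{Harer}.
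\end{proof}

\section{Vanishing subsurfaces}\label{sec:vanish}

In this section we transfer Theorem \ref{thm:curves} to the poset on which the partial Torelli group will act. The statement is in \S\ref{sec:vstate}, two lemmas are in \S\ref{sec:vlemmas}, and the proof is in \S\ref{sec:vproof}.

\subsection{Statement}\label{sec:vstate}

Let $\mu\colon\HH_1(\hS)\to A$ be a homomorphism, and let $n(\Sigma)$ be the largest genus of a symplectic subspace of $\ker\mu$. Fix a boundary component $\partial_0$ of $\Sigma$ and an interval $I\subset\partial_0$ with endpoints $b_0,b_1$. Let $\cV(\Sigma)$ be the poset of subsurfaces $S\cong\Sigma_j^1$ with $j\ge1$ that are bounded by $I$ and an arc from $b_0$ to $b_1$, and on whose homology $\mu$ vanishes. We identify $S$ with this arc, and the poset with its order complex.

The elements above $S$ form $\cV(\Sigma\setminus S)$, where the arc plays the role of $I$. The elements below $S$ form $\cS(S)$. By the normal form for alternating forms, $2n(\Sigma)$ is the minimum over primes $\ell$ of the rank modulo $\ell$ of the intersection form on the lattice $\ker\mu$. Since $\HH_1(S)$ splits off $\ker\mu$ orthogonally,
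\begin{equation}\label{eq:cancel}
n(\Sigma\setminus S)=n(\Sigma)-j.
\end{equation}

\begin{theorem}\label{thm:vanish}
The poset $\cV(\Sigma)$ has depth at least $2n(\Sigma)/3$.
\end{theorem}

The proof is again by induction, so we assume the theorem in smaller genus.

\subsection{Cones and slides}\label{sec:vlemmas}

Let $T_1,\dots,T_p$ be disjoint one-holed tori on which $\mu$ vanishes, with $p\ge1$. Tether them to $\partial_0\setminus I$ by disjoint arcs, and let $\Sigma'$ be the complement of the tori and tethers. For $S\in\cV(\Sigma')\cup\{\emptyset\}$ and $U\subset\{1,\dots,p\}$, not both empty, define $S_U\in\cV(\Sigma)$ as follows. For each $i\in U$, extend the tether of $T_i$ alongside $\partial_0\setminus I$ to $b_1$. Then take a neighborhood of the union of $I$, $S$, and these tori and extended tethers.

\begin{lemma}\label{lem:cone}
The map $(S,U)\mapsto S_U$ is an order-preserving map from a contractible poset, and it extends the inclusion $\cV(\Sigma')\to\cV(\Sigma)$.
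\end{lemma}

\begin{proof}
If $U_0=\{1,\dots,p\}$, then $(S,U)\le(S,U_0)\ge(\emptyset,U_0)$.
\end{proof}

Now let $\partial\ne\partial_0$ be a boundary component. Enlarge $\cV(\Sigma)$ to $\cV^\partial(\Sigma)$ by allowing the subsurface, still of positive genus, to have $\partial$ as a second boundary component. Lemma \ref{lem:flow} applies to this larger poset.

Filter $(\cV^\partial(\Sigma),\cV(\Sigma))$ by the genus $j$ of the smallest element $R$ of a chain that contains $\partial$, with $j=1$ as the top layer. The cells are $R*C(\cS(R))*C(\cV(\Sigma\setminus R))$, where $\partial$ is part of $\partial_+$. By Lemma \ref{lem:split} and \eqref{eq:cancel}, such a cell has depth at least
\begin{equation}\label{eq:holecell}
1+j+\tfrac23(n(\Sigma)-j)=1+\tfrac13(2n(\Sigma)+j).
\end{equation}

\begin{lemma}\label{lem:vslide}
Let $\tau$ be an arc from $\partial$ to another boundary component, missing $I$. If $3d\le2n(\Sigma)$, then $\hh_d(\cV(\Sigma\setminus\tau))\to\hh_d(\cV(\Sigma))$ is surjective.
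\end{lemma}

\begin{proof}
The composite to $\hh_d(\cV^\partial(\Sigma))$ is surjective by Lemma \ref{lem:flow}. By \eqref{eq:holecell}, the map $\hh_d(\cV(\Sigma))\to\hh_d(\cV^\partial(\Sigma))$ is injective.
\end{proof}

\subsection{Proof of acyclicity}\label{sec:vproof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Set $n=n(\Sigma)$ and let $3d\le2n-1$. Let $K\subset\HH_1(\Sigma)$ be the preimage of a genus $n$ symplectic subspace of $\ker\mu$. Let $Y$ be the complex of all $\xi\sqcup\sigma$, where $\xi$ is a chain in $\cV(\Sigma)$ and $\sigma\in\cC(\Sigma,K)$ misses the subsurfaces in $\xi$.

Filter $Y$ by the genus $j$ of the largest element $S$ of $\xi$. The cells are $C(\cC(\Sigma,K))$ and the $S*C(\cS(S))*C(\cC(\Sigma\setminus S,K))$. By Theorem \ref{thm:curves} and Lemma \ref{lem:split}, they have depth at least $j+(2n-2j)/3\ge2n/3$. So $\hh_d(Y)=0$, and it is enough to show that the boundary map $\hh_{d+1}(Y,\cV(\Sigma))\to\hh_d(\cV(\Sigma))$ is zero.

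The cells of the link filtration are $\sigma*C(\cV(\Sigma\setminus\sigma))$. If $\sigma$ has $p$ vertices, their classes extend to a symplectic basis of the chosen subspace, so $n(\Sigma\setminus\sigma)\ge n-p$. The cell thus has depth at least $(2n+p)/3\ge d+(p+1)/3$. As depth is an integer, it is at least $d+1$, and only $p=1$ and $p=2$ can contribute.

\p{One curve}
Let $\sigma=\{\gamma\}$ and $\Sigma_1=\Sigma\setminus\gamma$, with new boundary components $\partial$ and $\partial'$. We must show that $\hh_d(\cV(\Sigma_1))\to\hh_d(\cV(\Sigma))$ is zero.

Choose an arc $\tau$ from $\partial$ to $\partial'$ that closes up to a curve with class in $K$. A neighborhood $T$ of $\gamma\cup\tau$ is a one-holed torus on which $\mu$ vanishes. By Lemma \ref{lem:flow}, the group $\hh_d(\cV(\Sigma_1))$ is generated by classes from $\cV(\Sigma\setminus T)$ and by boundaries of elements of $\hh_{d+1}(\cV^\partial(\Sigma_1),\cV(\Sigma_1))$.

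For the first kind, note that $\cV^{\partial T}(\Sigma\setminus T)\subset\cV(\Sigma)$. By Lemma \ref{lem:flow}, such a class is homologous in $\cV(\Sigma)$ to one missing a tether for $T$. It then vanishes by Lemma \ref{lem:cone}.

For the second kind, we have $3d\le2n(\Sigma_1)+1$. So by \eqref{eq:holecell}, the relative group is generated by any lifts of the classes $R*y'*y$ in the top layer. Here $R$ has genus $1$, and $y'\in\hh_1(\cS(R))$ and $y\in\hh_{d-1}(\cV(\Sigma_1\setminus R))$.

Let $\tau'\subset\Sigma_1\setminus R$ be an arc from $\partial'$ to $\partial_0\setminus I$. For $R'\in\cV^\partial(\Sigma_1\setminus\tau')$ containing $\partial$, let $R'_+\subset\Sigma$ be a neighborhood of $R'\cup\gamma\cup\tau'$, where $\tau'$ is extended to $b_1$ as above. It has one boundary component, and its genus is one more than that of $R'$. There is a class in $K$ meeting $\gamma$ once, and $\mu$ vanishes on $R$. So by (F1) we can choose $\tau'$ such that $\mu$ vanishes on $R_+$. Since $3(d-1)\le2n(\Sigma_1\setminus R)$, Lemma \ref{lem:vslide} lets us assume that $y$ misses $\tau'$.

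Let $Q\subset\cV^\partial(\Sigma_1\setminus\tau')$ consist of $\cV(\Sigma_1\setminus\tau')$ and all $R'\supset\partial$ such that $\mu$ vanishes on $R'_+$. The latter elements include $R$ and are closed under going up. Hence the cells of $(Q,\cV(\Sigma_1\setminus\tau'))$ also satisfy \eqref{eq:holecell}, and we can lift $R*y'*y$ to this pair. The map $R'\mapsto R'_+$ extends the inclusion of $\cV(\Sigma_1\setminus\tau')$ to an order-preserving map $Q\to\cV(\Sigma)$. So the boundary of this lift vanishes in $\cV(\Sigma)$.

\p{Two curves}
Let $\sigma=\{\gamma_1,\gamma_2\}$ and $y\in\hh_{d-1}(\cV(\Sigma\setminus\sigma))$. We need one lift of $\gamma_1*\gamma_2*y$ whose boundary vanishes. Choose disjoint tethered tori $T_i\supset\gamma_i$ with homology in $K$. We have $3(d-1)\le2(n-2)$, and cutting along an arc between distinct boundary components does not change $n$. So by four applications of Lemma \ref{lem:vslide}, we may assume that $y$ misses these tori and their tethers.

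Lemma \ref{lem:cone}, applied to $T_i$ alone, gives a chain $c_i$ with boundary $y$ that misses the other torus. Then $\gamma_1*\gamma_2*y+\gamma_2*c_1-\gamma_1*c_2$ is a lift, and its boundary is $c_1-c_2$. This cycle comes from the contractible poset of Lemma \ref{lem:cone} for the pair $T_1,T_2$, so it vanishes.
\end{proof}

\section{Stability}\label{sec:stable}

We keep the notation of \S\ref{sec:vanish} and prove a statement that covers any number of boundary components. Let $G\subset\Mod(\Sigma)$ be a subgroup that preserves $\mu$ and contains $\Mod(S)$ for all $S\in\cV(\Sigma)$. Set $G^S=G\cap\Mod(\Sigma\setminus S)$. The stabilizer of $S$ in $G$ is then $\Mod(S)\times G^S$.

\begin{theorem}\label{thm:general}
If $T\in\cV(\Sigma)$ has genus $1$, then $\HH_k(G,G^T)=0$ for $3k<2n(\Sigma)$.
\end{theorem}

\begin{proof}
Set $n=n(\Sigma)$. If $n=1$ the assertion only concerns $k=0$, so assume $n\ge2$. By Theorem \ref{thm:vanish}, the poset $\cV(\Sigma)$ is connected. Any two genus $1$ elements below a given $S$ differ by an element of $\Mod(S)\subset G$. Hence $G$ is transitive on the genus $1$ elements. It follows that each $G$-orbit in $\cV(\Sigma)$ contains an element $S\ge T$. Adjusting by $\Mod(S)$, we see that this element is unique up to $G^T$.

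Let $X=\cV(\Sigma)\cup\{\emptyset\}$ and $X_T=\{S\ge T\}$. Both posets are contractible, so the map of Borel constructions $X_T/\!\!/G^T\to X/\!\!/G$ models $BG^T\to BG$. Filter the ordinary chains on both posets by the genus $j$ of the smallest element $S$ of a chain. In both, $S$ contributes the complex $C(\cV(\Sigma\setminus S))$, on which $\Mod(S)$ acts trivially. By Shapiro's lemma and the previous paragraph, the relative chains of the Borel constructions are filtered by the following pieces:
\begin{itemize}
\item for $S=\emptyset$, the complex $C_*(G;C(\cV(\Sigma)))$;
\item for each orbit of $S\ge T$, the complex
\[C_*(\Mod(S),\Mod(S\setminus T))\otimes C_*(G^S;C(\cV(\Sigma\setminus S))).\]
\end{itemize}
The first has depth at least $2n/3$ by Theorem \ref{thm:vanish}. The second has depth at least $2j/3+2(n-j)/3=2n/3$ by \eqref{eq:harer}, \eqref{eq:cancel} and Theorem \ref{thm:vanish}.
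\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Take $\Sigma=\Sigma_{g+1}^1$ and $G=\I(\Sigma_{g+1}^1,\mu')$, and let $T$ be the new handle. If $f\in\Mod(S)$, then $f(y)-y\in\HH_1(S)$ for every class $y$, so $G$ contains $\Mod(S)$ for all $S\in\cV(\Sigma)$. We have $G^T=\I(\Sigma_g^1,\mu)$, and $n(\Sigma)=n(\mu)+1$ by \eqref{eq:cancel}. Theorem \ref{thm:general} shows that the relative homology vanishes for $3k\le2n(\mu)+1$, which is the assertion.
\end{proof}

\p{Several boundary components}
We use the terminology of \cite[\S\S4--5]{Putman}. Let $\mu$ be an $A$-homology marking on a partitioned surface $(\Sigma,\mathcal P)$ that is supported on a symplectic subsurface. Let $(\Sigma,\mathcal P)\to(\Sigma',\mathcal P')$ be a partition-bijective morphism, and let $\mu'$ be the stabilization of $\mu$. Theorem F of \cite{Putman} says that
\begin{equation}\label{eq:boundary}
\HH_k(\I(\Sigma,\mathcal P,\mu))\longrightarrow\HH_k(\I(\Sigma',\mathcal P',\mu'))
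\end{equation}
is an isomorphism if $\Sigma$ has genus at least $(\rk(A)+2)k+2\rk(A)+2$. The restriction of $\mu$ to closed curves factors through $\HH_1(\hS)$, so $n(\Sigma)$ is defined.

\begin{corollary}\label{cor:boundary}
The map \eqref{eq:boundary} is an isomorphism if $n(\Sigma)\ge(3k+2)/2$.
\end{corollary}

\begin{proof}
Since the morphism is partition-bijective, we can isotope $\Sigma$ so that it shares a boundary interval with $\Sigma'$. Attach many trivial handles to both surfaces along this interval. By Theorem \ref{thm:general} and the inequality $n(\Sigma')\ge n(\Sigma)$, this changes neither side of \eqref{eq:boundary}. Now apply \cite[Theorem F]{Putman}.
\end{proof}

\section{Non-stability}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} with a class modeled on the ones Morita \cite{MoritaTaut} used to find relations in the tautological ring. The presence of many marked handles makes it easy to show that this class is nonzero.

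\p{The extended Johnson homomorphism}
Let $H=\HH_1(\Sigma_{g+1}^1;\Q)$. The standard free generators of $\pi_1(\Sigma_{g+1}^1)$ identify its rational two-step nilpotent Lie algebra with $H\oplus\wedge^2H$. The off-diagonal part of the action of the mapping class group is a crossed homomorphism to $\operatorname{Hom}(H,\wedge^2H)\cong H\otimes\wedge^2H$. Projecting and rescaling, we get a crossed homomorphism
\[\kappa\colon\Mod(\Sigma_{g+1}^1)\longrightarrow\wedge^3H\]
that extends the Johnson homomorphism \cite{Johnson,MoritaExt}. We need two of its properties.
\begin{itemize}
\item It takes $\Mod(\Sigma_g^1)$ into $\wedge^3\HH_1(\Sigma_g^1;\Q)$. Indeed, this subgroup fixes the last two generators and preserves the subgroup generated by the others.
\item Let $P$ be a genus $1$ subsurface bounded by two curves of class $\pm c$, and let $a,b\in\HH_1(P)$ satisfy $a\cdot b=1$. Then $\kappa$ takes the associated bounding pair map to $\pm a\wedge b\wedge c$; see \cite{Johnson}.
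\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Set $g=h+n$ and $s=3k-2n-2\ge0$. Let $a_i,b_i$ be the standard symplectic basis, and let $K$ be the span of those with $i>h$. The group $G=\I(\Sigma_{g+1}^1,h)$ preserves $K$ and fixes $K^\perp$ pointwise. Let $\omega_K$ be the intersection form of $K$, pulled back by the orthogonal projection $H\to K$. Let $\alpha_i$ be the $a_i$-coordinate. Then
\[\Omega=\omega_K^{\,n+1}\wedge\alpha_1\wedge\cdots\wedge\alpha_s\colon\wedge^{3k}H\longrightarrow\Q\]
is $G$-invariant. Applying $\Omega$ to the $k$-fold cup power of $\kappa$ gives a class $\theta\in\HH^k(G;\Q)$. On $\HH_1(\Sigma_g^1;\Q)$ the form $\omega_K$ has rank $2n$, so $\omega_K^{\,n+1}$ vanishes there. Hence $\theta$ restricts to zero on $\I(\Sigma_g^1,h)$. It remains to show that $\theta\ne0$.

Let $e_1,\dots,e_{3k}$ be the standard basis of $K$ followed by $a_1,\dots,a_s$. Since $h\ge s+3k$, for any integers $m_{tt'}$ we can define
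\[y_t=e_t+a_{s+t}+\sum_{t'<t}m_{tt'}\,b_{s+t'}\qquad(1\le t\le3k).\]
These vectors form a basis of a summand of the integral homology, and $\Omega(y_1,\dots,y_{3k})=\Omega(e_1,\dots,e_{3k})\ne0$. For $t'<t$ we have $y_{t'}\cdot y_t=e_{t'}\cdot e_t+m_{tt'}$. So we can arrange that $y_{3i-2}\cdot y_{3i-1}=1$ for all $i$ and that all other pairs are perpendicular.

The $y_t$ then extend to a symplectic basis. Since the mapping class group surjects onto the symplectic group, there are disjoint genus $1$ subsurfaces $P_1,\dots,P_k$, each with two boundary components, such that $\HH_1(P_i)=\langle y_{3i-2},y_{3i-1},y_{3i}\rangle$. Their bounding pair maps $f_1,\dots,f_k$ commute and lie in the Torelli group, so they define an abelian cycle in $\HH_k(G)$. The value of $\theta$ on this cycle is
\[\pm k!\,\Omega(\kappa(f_1)\wedge\cdots\wedge\kappa(f_k))=\pm k!\,\Omega(y_1,\dots,y_{3k})\ne0.\qedhere\]
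\end{proof}

\end{document}
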